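\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\C{\mathbb{C}}\def\F{\mathbb{F}}
\def\HP{\mathbb{HP}}\def\CP{\mathbb{CP}}\def\M{\mathbf{M}}\def\m{\mathfrak{m}}
\def\TMF{{\rm TMF}}\def\KO{{\rm KO}}\def\MF{{\rm MF}}\def\MU{{\rm MU}}
\def\MString{{\rm MString}}\def\MSpin{{\rm MSpin}}
\def\Wit{{\rm Wit}}\def\ch{{\rm ch}}\def\Sym{{\rm Sym}}\def\Tor{{\rm Tor}}
\DeclareMathOperator{\Res}{Res}
\newcommand{\ls}[1]{(\!(#1)\!)}

\begin{document}

\title{Does string bordism determine topological modular forms?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Conner--Floyd map from string bordism to $\TMF$ is not an isomorphism. For the quaternionic projective plane, its kernel is infinitely generated at each of the primes 2 and~3. The map is an isomorphism on all spectra once $c_4$ is inverted, and for a flat $\TMF$-algebra it is an isomorphism exactly when the Hopf class $\nu$ vanishes. Both directions rest on secondary invariants that compare integrality with modularity.
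\end{abstract}

\maketitle

\section{Introduction and statement of results}

A map of homotopy commutative ring spectra $\MString\to R$ induces a \emph{Conner--Floyd map}
\begin{equation}\label{eq:CF}
\mu_R(X)\colon \MString_*(X)\otimes_{\MString_*}R_*\longrightarrow R_*(X).
\end{equation}
We say that \emph{string bordism determines $R$} if \eqref{eq:CF} is an isomorphism for every spectrum~$X$. In this sense, complex bordism determines complex K-theory~\cite{CF} and spin bordism determines real K-theory~\cite{HH}. The string orientation $\sigma\colon\MString\to\TMF$ of~\cite{AHR} poses the next case: does string bordism determine $\TMF$? After inverting~6 the answer is yes, by Landweber exactness. We settle the problem at the primes 2 and~3.

Let $B$ be the 8-dimensional Bott manifold (see~\S\ref{A:MK}) and set $c_4=\sigma(B)$. For $p=2,3$, the ideal $(p,c_4)$ cuts out the supersingular elliptic curve in characteristic~$p$. The Conner--Floyd isomorphism fails at both of these points.

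\begin{thm}\label{thm1}
String bordism does not determine $\TMF$. More precisely, let $p\in\{2,3\}$ and let $\TMF\to R$ be a ring map such that $R_*$ is Noetherian and $(p,c_4)R_*\ne R_*$. Then the kernel of $\mu_R(\HP^2)$ is not finitely generated over~$R_*$.
\end{thm}

This applies to $\TMF$, to $\TMF_{(2)}$ and $\TMF_{(3)}$, and to the Morava $E$-theories of the two supersingular curves. Away from those two points we obtain a string analog of the Hopkins--Hovey theorem, with no primes inverted.

\begin{thm}\label{thm2}
String bordism determines $\TMF[c_4^{-1}]$. It also determines $\KO\ls{q}$ and $\KO$.
\end{thm}

Together these show that the only obstruction is the generator $\nu\in\TMF_3\simeq\Z/24$.

\begin{thm}\label{thm3}
Let $\TMF\to R$ be a ring map with $R_*$ flat over $\TMF_*$. Then string bordism determines $R$ if and only if $\nu=0$ in $R_*$.
\end{thm}

\subsection{Context}
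Elliptic homology was first constructed by a formula of the shape~\eqref{eq:CF}. Landweber, Ravenel and Stong tensored bordism with a ring of level~2 modular forms over $\Z[1/2]$~\cite{LRS}. Kreck and Stolz built an integral version from spin manifolds~\cite{KS}, and Hovey proved a Conner--Floyd theorem in that setting~\cite{Hov95}. The spectrum $\TMF$ is instead constructed by obstruction theory. An isomorphism~\eqref{eq:CF} would have described it using only string manifolds and the ring map $\sigma_*$. Theorem~\ref{thm1} rules out this description, and Theorem~\ref{thm3} says how much of it survives.

\subsection{Relation to prior work}
At primes $p\ge5$ the problem reduces to the structure of $\MString_{(p)}$ found by Hovey and Ravenel~\cite{HR,Hov08}. At 2 and~3, the connective string orientation is onto on coefficients~\cite{Hop,Dev}, and Laures and Schuster have partial results on splitting $K(2)$-local string bordism~\cite{LS}. McTague showed that $\mathrm{tmf}_{(p)}$ for $p\ge5$ is not a quotient of $\MString_{(p)}$ by a sequence of elements, and asked whether some other simple construction recovers $\mathrm{tmf}$~\cite{McT}. We know of no earlier result deciding whether $\mu_\TMF$ is an isomorphism at 2 or~3.

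The closest positive result is that of Hopkins and Hovey~\cite{HH}, and like them we use the Anderson--Brown--Peterson splitting. We also use the known $K(1)$-local equivalence between string and spin bordism; see Laures~\cite{Lau}. That equivalence only gives information after $p$-completion. The new step in Theorem~\ref{thm2} is the passage to uncompleted string bordism.

Our method comes from Berwick-Evans~\cite{BE}. He glues $\KO\ls{q}$ to cohomology with modular coefficients in a homotopy pullback $\KO_\MF$. Its odd homotopy contains the groups
\begin{equation}\label{eq:secondary}
\{q\text{-series}\}\big/\big(\{\text{integral $q$-series}\}+\{\text{modular forms}\}\big),
\end{equation}
which detect $\TMF$-torsion and receive the secondary invariants of Bunke and Naumann~\cite{BN}. Three further ideas are borrowed. Evaluating~\eqref{eq:secondary} by a constant term appears in work of Tachikawa and Yamashita~\cite{TY}. Lemma~\ref{lem:Bott} is an argument of the kind developed in~\cite{Hov97}. Lemma~\ref{lem:E2} adapts the classical description of $E_2$ as a $p$-adic modular form in terms of exact differentials on a formal group~\cite{Katz,MT}.

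\subsection{Detailed overview of results}

\subsubsection{Twisted Witten genera at a supersingular point}
Twisting the Witten genus by an additive characteristic class gives a derivation of $\MString_*$. We apply such derivations to the fiber of a map from a string manifold to $\HP^2$. The result fails to be $\MString_*$-linear by one term in the Leibniz rule. Two secondary invariants vanish, and at a supersingular point this makes the two factors of that term divisible by 24 and by~12. So we obtain linear functionals modulo~288. Complete intersections show that infinitely many of them are nonzero.

Let $\m_p\subset\TMF_*$ be the radical of $(p,c_4)$. The quotient $\TMF_*/\m_p$ is a graded field (\S\ref{A:TMF}). The following is proved in~\S\ref{sec:infinite}.

\begin{prop}\label{prop:infinite}
For $p=2,3$, the vector space $\MString_*(\HP^2)\otimes_{\MString_*}\TMF_*/\m_p$ is infinite-dimensional over $\TMF_*/\m_p$.
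\end{prop}

\subsubsection{A pullback square for string bordism}
With $B$ inverted, string bordism is itself a homotopy pullback of the same shape as $\KO_\MF$. Spin bordism takes the place of $\KO\ls{q}$, and rational string bordism takes the place of modular forms. We show in~\S\ref{sec:pullback} that the analog of~\eqref{eq:secondary} is zero, which gives the following.

\begin{prop}\label{prop:inject}
For $p=2,3$, the map $\MString_*[B^{-1}]_{(p)}\to\MSpin_*[B^{-1}]_{(p)}$ is injective.
\end{prop}

In particular the source has bounded torsion. This lets us check exactness of the left side of~\eqref{eq:CF} rationally and modulo~$p$, as we do in~\S\ref{sec:ordinary}. The results quoted from the literature are stated in Appendix~\ref{sec:background}.

\section{Secondary invariants at a supersingular point}

In \S\S2--4 we fix $p\in\{2,3\}$ and put $\Lambda=\Z_{(p)}$.

\subsection{The constant term}
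Let $\MF_k\subset\Q\ls{q}$ be the weakly holomorphic modular forms of level~1 and weight~$k$, and let $\MF^\Lambda_k=\MF_k\cap\Lambda\ls{q}$. There is a ring homomorphism
\[
\epsilon\colon \MF^\Lambda_*=\Lambda[E_4,E_6,\Delta^{\pm1}]/(E_4^3-E_6^2-1728\Delta)\longrightarrow\Lambda/288,
\qquad E_4,E_6\mapsto0,\quad\Delta\mapsto1.
\]
Its target is $\Z/32$ for $p=2$ and $\Z/9$ for $p=3$. It vanishes in weights not divisible by~12. We also write $\epsilon$ for its composite with the edge homomorphism of $\TMF_*$.

\begin{lem}\label{lem:residue}
Let $f\in\MF^\Lambda_k$ and $n\mid24$. If $f/n$ is zero in $\Q\ls{q}/(\Lambda\ls{q}+\MF_{k+2})$, then $\epsilon(f)$ is divisible by~$n$.
\end{lem}

\begin{proof}
We may assume $k=12m$. Then $f=\Delta^mP(j)$ for a polynomial $P$ over $\Lambda$, and $\epsilon(f)=P(0)$. Every element of $\MF_2$ has constant term zero, by the residue theorem. Dividing the hypothesis by $\Delta^m$, we find that the constant term of $P(j)$ lies in $n\Lambda$. For $i\ge1$, the series $j^i$ is congruent modulo~24 to $j^iE_6/E_4\in\MF_2$. So the constant term of $P(j)$ is congruent to $P(0)$ modulo~24.
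\end{proof}

\subsection{Twisted Witten genera}
Let $D$ be a closed string manifold with Pontryagin roots~$x_a$, so that $p(TD)=\prod(1+x_a^2)$. Set
\[
W(TD)=\hat A(TD)\,\ch\Big(\bigotimes_{k\ge1}\Sym_{q^k}(TD_\C-\dim D)\Big),\qquad \Wit(D)=\langle W(TD),[D]\rangle.
\]
Since $p_1=0$, the component of $W(TD)$ in degree $2k$ has coefficients in $\MF_k$~\cite{Zag}. For an even power series $\phi(z)$ over $\Q[\![q]\!]$ with $\phi(0)=0$, define
\[
\Wit(D;\phi)=\Big\langle W(TD)\sum_a\phi(x_a),[D]\Big\rangle.
\]
This bordism invariant satisfies the Leibniz rule
\begin{equation}\label{eq:Leibniz}
\Wit(F\times D;\phi)=\Wit(F;\phi)\Wit(D)+\Wit(F)\Wit(D;\phi).
\end{equation}

Put $\xi=e^z+e^{-z}-2$. For $i\ge1$, the class $\sum_a\xi(x_a)^i$ is the Chern character of a virtual bundle, namely an integer combination of Adams operations on $TD_\C-\dim D$. By the index theorem, $\Wit(D;\phi)\in\Lambda[\![q]\!]$ whenever $\phi\in\xi\Lambda[\![q,\xi]\!]$.

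The Weierstrass function $\wp(z)=z^{-2}+\cdots$ has $z^k$-coefficient in $\MF_{k+2}$, and
\begin{equation}\label{eq:Tate}
\wp(z)-\frac1{12}=\frac1\xi+\sum_{n\ge1}q^n\sum_{d\mid n}d\,(e^{dz}+e^{-dz}-2)\ \in\ \xi^{-1}+\Z[\![q,\xi]\!]
\end{equation}
is the $x$-coordinate on the Tate curve. The fifth division polynomial $\psi_5$ has degree 12 in this coordinate, with coefficients in $\Z[\![q]\!]$ and leading coefficient~5. It is also a homogeneous polynomial of weight~24 in $\wp,E_4,E_6$. Therefore
\[
\theta(z):=5/\psi_5(z)=z^{24}+\cdots
\]
lies in $\xi^{12}\Lambda[\![q,\xi]\!]$, and its $z^{24+k}$-coefficient lies in $\MF_k$.

\begin{prop}\label{prop:twelve}
Let $D$ be a closed string manifold of dimension $2d$, and let $i\ge1$.
\begin{enumerate}
\item[(i)] We have $\Wit(D;\theta^i)\in\MF^\Lambda_{d-24i}$. It is zero if $d<24i$. If $d=24i$, it equals the Pontryagin number $s_d[D]:=\langle\sum_a x_a^d,[D]\rangle$.
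\item[(ii)] The element $\epsilon(\Wit(D;\theta^i))$ is divisible by~12.
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) follows from the two descriptions of $\theta$. For (ii), write
\[
\tfrac1{12}\Wit(D;\theta^i)=\Wit(D;\wp\theta^i)-\Wit\big(D;(\wp-\tfrac1{12})\theta^i\big).
\]
The first term lies in $\MF_{d-24i+2}$. The second lies in $\Lambda[\![q]\!]$, by~\eqref{eq:Tate}. Now apply Lemma~\ref{lem:residue}.
\end{proof}

\subsection{Fibers of maps to $\HP^2$}

\begin{prop}\label{prop:fiber}
Let $N$ be a closed string manifold, and let $F$ be a regular fiber of a smooth map $N\to\HP^2$. Then $\epsilon(\Wit(F))$ is divisible by~24.
\end{prop}

\begin{proof}
We may assume $\dim F=24m$. Let $L$ be the pullback to $N$ of the tautological quaternionic line bundle. Then $\ch(L-2)=u+u^2/12$, where $u\in H^4(N)$ and $u^2$ is dual to~$F$. In dimensions divisible by~8, the Dirac operator twisted by a quaternionic bundle has even index. The bundles defining $W(TN)$ are real, so
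\[
\langle W(TN)\,u,[N]\rangle+\tfrac1{12}\Wit(F)\in2\Z[\![q]\!].
\]
The first term lies in $\MF_{12m+2}$. Divide by 2 and apply Lemma~\ref{lem:residue}.
\end{proof}

\begin{rmk}
Up to normalization, the class of $\Wit(F)/24$ in~\eqref{eq:secondary} is the image of $[F]\cdot\nu$ in $\pi_*\KO_\MF$. It vanishes because $\HP^2$ is the mapping cone of~$\nu$. The proofs do not use this interpretation.
\end{rmk}

\section{String manifolds over $\HP^2$}

\subsection{Linear functionals}
Write $\mathcal P=\MString_*(\HP^2)\otimes_{\MString_*}\TMF_*$.

\begin{lem}\label{lem:functional}
For each $i\ge1$ there is an additive map $\lambda_i\colon\mathcal P\to\Lambda/288$ with
\[
\lambda_i([N\to\HP^2]\otimes t)=\epsilon(\Wit(F;\theta^i))\,\epsilon(t),
\]
where $F$ is a regular fiber.
\end{lem}

\begin{proof}
The bordism class of $F$ depends only on that of $N\to\HP^2$. Replacing $N$ by $N\times D$ replaces $F$ by $F\times D$. Apply $\epsilon$ to~\eqref{eq:Leibniz}. By Propositions~\ref{prop:twelve} and~\ref{prop:fiber}, the second term becomes a multiple of $24\cdot12=288$. The first term becomes $\epsilon(\Wit(F;\theta^i))\,\epsilon(\sigma(D))$. Hence the formula descends to the tensor product.
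\end{proof}

\subsection{Examples from complete intersections}

\begin{lem}\label{lem:examples}
Let $d>0$, with $d\equiv24\pmod{48}$ if $p=2$ and $d\equiv48\pmod{72}$ if $p=3$. There is a closed string manifold $N$ with a map to $\HP^2$ whose regular fiber $F$ has dimension $2d$ and satisfies $s_d[F]\ne0$ in $\Lambda/288$.
\end{lem}

\begin{proof}
If the tautological bundle on $\HP^b$ has Chern roots $\pm y$, then $p_1(\HP^b)=(2b-2)y^2$. If quaternionic line bundles $L,L'$ have Chern roots $\pm x$ and $\pm y$, then the real rank~4 bundle $L\otimes_{\mathbb H}L'$ has Pontryagin roots $x+y$ and $x-y$. Its Euler class is $\pm(x^2-y^2)$, and $p_1=2x^2+2y^2$.

Set $m=2$ if $p=2$, and $m=1$ if $p=3$. We first construct a closed spin manifold $Z$ of dimension $2d-4$ and a quaternionic line bundle $L_1\to Z$ with roots $\pm x$, such that
\[
p_1(Z)=2mx^2\qquad\text{and}\qquad p\nmid\langle x^{d-2},[Z]\rangle.
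\]
For $p=3$, write $d=3r+3$. Let $Z$ be a smooth intersection of $r$ quadrics in $\CP^{4r+1}$, and let $L_1=\mathcal O(1)\otimes_\C\mathbb H$. Then $c_1(Z)=(2r+2)x$, $p_1(Z)=2x^2$ and $\langle x^{d-2},[Z]\rangle=2^r$.

For $p=2$, write $d=16r+8$, and let $L_1$ be the tautological bundle on $\HP^{10r+3}$. The bundle $\Sym^3_\C L_1$ has Chern roots $\pm x,\pm3x$, so its Euler class is $9x^4$ and $p_1=20x^2$. Let $Z$ be the zero locus of a transverse section of $r$ copies of it. Then $p_1(Z)=4x^2$ and $\langle x^{d-2},[Z]\rangle=\pm9^r$.

Let $L_2$ and $L_3$ be the tautological bundles on $\HP^{m+2}$ and $\HP^2$, with roots $\pm y$ and $\pm w$. Define
\[
N\subset Z\times\HP^{m+2}\times\HP^2
\]
as the zero locus of a transverse section of $(L_1\otimes_{\mathbb H}L_2)^{\oplus m}\oplus(L_2\otimes_{\mathbb H}L_3)$. Stably, $TN$ is the restriction of a virtual spin bundle on a product of projective spaces, with
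\[
p_1=2mx^2+(2m+2)y^2+2w^2-m(2x^2+2y^2)-(2y^2+2w^2)=0.
\]
That product has torsion-free cohomology, so $N$ is string.

A regular fiber $F$ of the projection $N\to\HP^2$ is dual to $\pm(x^2-y^2)^my^2$ in $Z\times\HP^{m+2}$. There $x^d=y^d=0$, so the $d$th power sum of the Pontryagin roots of $F$ is $-m((x+y)^d+(x-y)^d)$. Hence
\[
s_d[F]=\pm2m\,\langle x^{d-2},[Z]\rangle\,c,
\]
where $c$ is the coefficient of $y^{2m+2}$ in $(1-y^2)^m(1+y)^d$.

For $p=3$ we have $d\equiv3\pmod9$ and
\[
c=\binom d4-\binom d2=\frac{(d+1)\,d\,(d-1)(d-6)}{24}.
\]
So $s_d[F]$ has 3-adic valuation~1 and is nonzero modulo~9.

For $p=2$ we have $d\equiv8\pmod{16}$ and
\[
c=\binom d6-2\binom d4+\binom d2.
\]
For $1\le k\le8$ we have $\binom dk=\frac dk\binom{d-1}{k-1}$ with $\binom{d-1}{k-1}$ odd. Thus each of the three terms is 4 times an odd number, and so is~$c$. So $s_d[F]$ has 2-adic valuation~4 and is nonzero modulo~32.
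\end{proof}

\subsection{The proofs of Proposition~\ref{prop:infinite} and Theorem~\ref{thm1}}\label{sec:infinite}

\begin{proof}[Proof of Proposition~\ref{prop:infinite}]
Suppose that $\mathcal P/\m_p\mathcal P$ is finite-dimensional. Then $\mathcal P=\mathcal P'+\m_p\mathcal P$, where $\mathcal P'$ is the submodule generated by the classes $[N]\otimes1$ with $\dim N$ below some bound. Iterating gives $\mathcal P=\mathcal P'+\m_p^5\mathcal P$. Every $\lambda_i$ kills $\m_p^5\mathcal P$, because $\epsilon(\m_p)\subset(p)$. For large $i$ it also kills $\mathcal P'$, by Proposition~\ref{prop:twelve}(i). So $\lambda_i=0$ for all large~$i$. But Proposition~\ref{prop:twelve}(i) also gives $\lambda_{d/24}\ne0$ for each $d$ in Lemma~\ref{lem:examples}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The ring $R_*/\m_pR_*$ is nonzero, since $\m_p$ is the radical of $(p,c_4)$. By Proposition~\ref{prop:infinite}, the source of $\mu_R(\HP^2)$ surjects onto a free $R_*/\m_pR_*$-module of infinite rank. So the source is not finitely generated. The image is finitely generated, because $R_*$ is Noetherian and $\HP^2$ is a finite complex. Hence the kernel is not finitely generated.
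\end{proof}

\section{Approximating string bordism by spin bordism}\label{sec:pullback}

Set $\M=\MString_{(p)}[B^{-1}]$ and $\M'=\MSpin_{(p)}[B^{-1}]$. A hat denotes $p$-completion.

\subsection{Inverting the Bott manifold}

\begin{lem}\label{lem:Bott}
For any $p$-local $\MString$-module $E$, the $p$-completion of $E[B^{-1}]$ is $L_{K(1)}E$. Moreover, $\hat\M\to\hat\M'$ is an equivalence.
\end{lem}

\begin{proof}
The generating bundle on $S^8$ has $p_2=\pm6$, whereas $p_2[B]=-1440$. So the stable normal bundle of $B$ is pulled back from the generator along a map $B\to S^8$ of degree $\pm240$. Hence $[B]$ factors through the Thom spectrum $T=S^0\cup e^8$ of the generator, with degree $\pm240$ on the top cell.

Modulo~$p$, its Hurewicz image in $\MU_8T$ is therefore a primitive element of the subcomodule $\MU_*/p$ on the bottom cell. By~\S\ref{A:chromatic} it equals $c\,v_1^{4/(p-1)}$ with $c\in\F_p$. Here $c\ne0$, because $\hat A(B)=1$. So the $K(n)$-Hurewicz image of $B^2$ is a power of $v_1$ for $n=1$, and is zero for $2\le n\le\infty$.

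Choose a $v_1$-self map $v$ of $S/p$ as in~\S\ref{A:chromatic}, of degree $8k$ with $k$ even. Then $B^k-v\in\pi_*(\MString\wedge{\rm End}(S/p))$ has zero Hurewicz image in every Morava K-theory, so it is nilpotent. The elements $B$ and $v$ commute, and therefore
\[
E[B^{-1}]\wedge S/p\simeq E\wedge S/p[v^{-1}]\simeq L_{K(1)}(E\wedge S/p).
\]
This proves the first claim. The second follows from the Thom isomorphism, since the fiber $K(\Z,3)$ of ${\rm BString}\to{\rm BSpin}$ is $K(1)$-acyclic.
\end{proof}

Thus the cofiber of $\M\to\M'$ is rational, and we have a homotopy pullback square
\[
\begin{CD}
\M@>>>\M'\\
@VVV@VVV\\
\M\otimes\Q@>>>\M'\otimes\Q.
\end{CD}
\]
The lower arrow is injective on homotopy. The Mayer--Vietoris sequence therefore gives
\begin{equation}\label{eq:MV}
\ker(\M_{n-1}\to\M'_{n-1})\simeq(\M'_n\otimes\Q)\big/\big({\rm im}(\M'_n)+\M_n\otimes\Q\big).
\end{equation}
This is the analog of~\eqref{eq:secondary}. We will show that it vanishes.

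\subsection{A $p$-adic approximation}
Let $V=\Lambda[b_1,b_2,\dots]$ and $g=1+\sum b_i\xi^i$. Let $\chi\colon\MSpin_*\to V$ be the genus with characteristic series
\[
Q(z)=\frac{z}{2\sinh(z/2)}\,g=\exp\Big(\sum_{k\ge1}\gamma_kz^{2k}\Big).
\]
It records all $\KO$-characteristic numbers modulo torsion. Rationally it identifies $\MSpin_*$ with $\Q[\gamma_1,\gamma_2,\dots]$ and $\MString_*$ with $\Q[\gamma_2,\gamma_3,\dots]$, where $\gamma_k$ has dimension $4k$. We call half of the dimension the \emph{weight}.

Let $C$ be the 12-manifold of~\S\ref{A:MK}. Expanding $\log Q$ with $\xi=z^2+z^4/12+z^6/360+\cdots$ gives
\[
-24\gamma_1=1-24b_1,\qquad \chi(B)=2880\gamma_2\in1+240V,\qquad \tfrac12\chi(C)=-181440\gamma_3\in1+504V.
\]
In particular $\chi(B)$ is a unit of $\hat V$. So $\chi$ extends to an embedding of
\[
\M'_*\otimes\Q=(\M_*\otimes\Q)[\gamma_1]
\]
in $\hat V[1/p]$, which we suppress from the notation. The element $-24\gamma_1$ plays the role of~$E_2$.

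\begin{lem}\label{lem:E2}
In $\hat V[1/p]$, the element $\gamma_1$ is a $p$-adic limit of elements of $\M_4\otimes\Q$.
\end{lem}

\begin{proof}
The element $H=C/(2B)\in\M_4\otimes\Q$ lies in $1+24\hat V$. It has a square root $a\in1+12\hat V$, to which we assign weight~1. Give $z$ weight $-1$, put $t=e^z-1$, and let a prime denote $d/dz=(1+t)\,d/dt$. Call a Laurent series \emph{integral} if it lies in $\hat V\ls{t}$. If $f$ is integral, then so is $f'$, and $\Res f\,dz\in\hat V$. Also $f''-f'=(1+t)^2\,d^2f/dt^2$ is divisible by~2.

Since $\xi=t^2/(1+t)$, the series $\zeta=t^{-1}-g'/g$ is integral. We have
\[
-\zeta'=z^{-2}+(\log Q)''=2\gamma_1+P,\qquad P:=z^{-2}+\sum_{k\ge2}2k(2k-1)\gamma_kz^{2k-2}.
\]
The series $P$ has weight~2 and coefficients in $\M_*\otimes\Q$. So does $x=P-H/12$. Because $H+24\gamma_1\in24\hat V$, the series $x$ differs from $-\zeta'$ by a constant in $2\hat V$. Hence $x$ is integral with leading term $t^{-2}$, and $x'\equiv x\pmod2$. It follows that
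\[
h:=\tfrac12\,(a-x'/x)\in t^{-1}+\hat V[\![t]\!].
\]
As a series in $z$, it has weight~1 and coefficients in $(\M_*\otimes\Q)[a]$.

For $N=p^n$, define
\[
l=\Res h^N\,dz,\qquad w=\Res Ph^N\,dz.
\]
These are homogeneous polynomials in $a$ over $\M_*\otimes\Q$, of weights $N-1$ and $N+1$. Integration by parts gives
\[
2\gamma_1l+w=-\Res\zeta'h^N\,dz=N\Res\zeta h'h^{N-1}\,dz\in N\hat V.
\]
Modulo~$p$, the series $h^N$ is $t^{-N}$ plus a power series. So
\[
l\equiv\Res t^{-N}\frac{dt}{1+t}=(-1)^{N-1}\equiv1\pmod p.
\]
Consequently $l^N$ and $B^N$ are both congruent to 1 modulo~$N$. Now set
\[
e_n=-w\,l^{4N-1}B^{-N(N-1)}.
\]
The congruences above and $24\gamma_1\in\hat V$ give $12(e_n-2\gamma_1)\in N\hat V$, so $e_n/2\to\gamma_1$. Finally, $e_n$ has weight~2. It therefore involves only even powers of~$a$, and lies in $\M_4\otimes\Q$.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:inject}}

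\begin{proof}[Proof of Proposition~\ref{prop:inject}]
Write $y\in\M'_k\otimes\Q$ as a polynomial in $\gamma_1$ over $\M_*\otimes\Q$. Substitute for $\gamma_1$ a close enough approximation from Lemma~\ref{lem:E2}. This produces $y_0\in\M_k\otimes\Q$ with $y-y_0\in2\hat V$. For large~$s$, the class $B^s(y-y_0)$ lies in $\MSpin_*\otimes\Q$, and its genus lies in $(V\otimes\Q)\cap2\hat V=2V$. By Stong's theorem (\S\ref{A:spin}), it comes from $p$-local spin bordism. So $y-y_0\in{\rm im}(\M'_k)$, and the groups~\eqref{eq:MV} vanish.
\end{proof}

\section{The Conner--Floyd map away from the supersingular points}\label{sec:ordinary}

In the next two subsections, $p\in\{2,3\}$ and all spectra are $p$-local.

\subsection{Comparison with $\KO$}

\begin{lem}\label{lem:KO}
Let $E$ be a $K(1)$-local ring spectrum such that
\begin{equation}\label{eq:star}
E_0\text{ is torsion-free},\qquad E_1=\eta E_0,\qquad E_{-1}=E_{-2}=E_{-3}=0.
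\end{equation}
Let $\iota\colon\KO\to E$ be a map of spectra with $\iota(1)=1$. For finite~$X$, the natural $E_0$-linear map $E_0\otimes\KO_*(X)\to E_*(X)$ induced by $\iota$ is an isomorphism.
\end{lem}

\begin{proof}
The group $E_0$ is the $p$-completion of a free group with some basis $\{e_\alpha\}$. The maps $e_\alpha\iota$ assemble into $\Phi\colon(\bigvee_\alpha\KO)^\wedge\to E$, which is an isomorphism on~$\pi_0$. It suffices to show that $\Phi$ is an equivalence.

Let $Y=S/2\wedge C\eta$ if $p=2$, and $Y=S/3$ if $p=3$. The cofiber sequences defining $Y$ and condition~\eqref{eq:star} give $E_0(Y)=E_0/p$ and $E_1(Y)=0$. For $p=3$ they also give $E_{-1}(Y)=E_{-2}(Y)=0$. The same holds for the source of $\Phi$. So $\Phi\wedge Y$ is an isomorphism on $2p-2$ consecutive homotopy groups. As $Y$ has a $v_1$-self map of degree $2p-2$, it is an isomorphism on all of them. Hence $\Phi$ is a $K(1)$-equivalence of $K(1)$-local spectra.
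\end{proof}

\subsection{An exactness theorem}

\begin{prop}\label{prop:exact}
Let $\MString\to R$ be a ring map such that $B$ is a unit in $R_*$ and $C$ is a unit in $R_*\otimes\Q$. Suppose that $R_0$ is torsion-free and that $R_*\simeq R_0\otimes\KO_*$ as $R_0[\eta]$-modules. Then string bordism determines~$R$.
\end{prop}

\begin{proof}
Put $A=\M_0$ and $h_*(X)=\M_*(X)\otimes_AR_0$. We will show that $h_*$ is a homology theory, and then that the natural map $h_*(X)\to R_*(X)$ is an isomorphism. Both functors commute with filtered colimits, so we work with finite spectra.

\emph{Step 1: completed homology.}
By Proposition~\ref{prop:inject} and~\S\ref{A:spin}, the torsion of $\M_*$ is killed by~2. For finite $X$, some nonzero multiple of the identity of $X$ factors through a finite wedge of spheres. So $\M_*(X)$ has bounded torsion, and $\hat\M_n(X)$ is the $p$-completion of $\M_n(X)$.

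By Lemma~\ref{lem:Bott} and~\S\ref{A:spin}, the spectrum $\hat\M\simeq L_{K(1)}\MSpin$ is a completed wedge of copies of $\KO$. So it satisfies~\eqref{eq:star}, and its unit extends to a map $\iota\colon\KO\to\hat\M$. The spectrum $\hat R$ is $K(1)$-local by Lemma~\ref{lem:Bott}, and it also satisfies~\eqref{eq:star}. Apply Lemma~\ref{lem:KO} to $\iota$ and to its composite with $\hat\M\to\hat R$. We get compatible natural isomorphisms
\begin{equation}\label{eq:completed}
\hat\M_*(X)\simeq\hat A\otimes\KO_*(X),\qquad\hat R_*(X)\simeq\hat R_0\otimes\KO_*(X).
\end{equation}
The ring $A$ is torsion-free, since its torsion is bounded and $\hat A$ is torsion-free.

\emph{Step 2: exactness.}
Let $f\colon X\to X'$ be a map of finite spectra. Let $I$ be the image of $\M_n(f)$ and $G$ the image of $\KO_n(f)$. The long exact sequences of $\M_*$ split into short exact sequences whose quotient terms are modules of the form~$I$. So it suffices to prove that $\Tor_1^A(I,R_0)=0$.

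We first work rationally. The element $u=C^2/B^3\in A$ maps to a unit of $R_0\otimes\Q$, and
\begin{equation}\label{eq:rational}
(\M_*\otimes\Q)[u^{-1}]=(A\otimes\Q)[u^{-1}]\big[(C/B)^{\pm1}\big].
\end{equation}
The map $\M_*(f)\otimes\Q$ is obtained from $H_*(f;\Q)$ by extension of scalars. Hence $(I\otimes\Q)[u^{-1}]$ is free over $(A\otimes\Q)[u^{-1}]$, and $\Tor_1^A(I,R_0)$ is a torsion group.

Completion is exact on short exact sequences of groups with bounded torsion. So~\eqref{eq:completed} gives $\hat I\simeq\hat A\otimes G$. As $I$ has bounded torsion, we obtain equivalences of complexes of $A$-modules
\[
I\otimes^L_\Z\Z/p\ \simeq\ \hat I\otimes^L_\Z\Z/p\ \simeq\ G\otimes^L_\Z A/p.
\]
Applying $-\otimes^L_AR_0$ gives $I\otimes_A^LR_0/p\simeq G\otimes_\Z^LR_0/p$, because $A$ and $R_0$ are torsion-free. In particular $\Tor_2^A(I,R_0/p)=0$. So $p$ acts injectively on the torsion group $\Tor_1^A(I,R_0)$, which must vanish.

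\emph{Step 3: comparison.}
The map of homology theories $h_*\to R_*$ is an isomorphism on each $S/p^k$, by~\eqref{eq:completed}. It is a rational isomorphism on $S^0$, by~\eqref{eq:rational}. The five lemma for $S^0\to S^0\otimes\Q\to S/p^\infty$ shows that it is an isomorphism on~$S^0$, and hence on every spectrum. In particular $R_*=\M_*\otimes_AR_0$. The source of $\mu_R(X)$ is therefore $\M_*(X)\otimes_{\M_*}R_*=h_*(X)$.
\end{proof}

\subsection{The proofs of Theorems~\ref{thm2} and~\ref{thm3}}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We work one prime at a time. For $p\ge5$, choose a complex orientation of $\MString_{(p)}$. Then $\MString_{(p)}$ and the $p$-localizations of $\TMF$, $\KO\ls{q}$ and $\KO$ are all Landweber exact (\S\ref{A:large}). So both sides of~\eqref{eq:CF} are $\MU_*(X)\otimes_{\MU_*}R_*$. In particular, string bordism determines $\TMF[1/6]$ and its localizations.

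Let $p\in\{2,3\}$. Since $\Wit(B)=E_4$ and $\Wit(C)=2E_6$, Proposition~\ref{prop:exact} applies to $\KO_{(p)}$ and $\KO\ls{q}_{(p)}$. By~\S\ref{A:TMF} and the identity $j-1728=E_6^2/\Delta$, it also applies to $\TMF_{(p)}[c_4^{-1},(j-1728)^{-1}]$. So for $R=\TMF_{(p)}[c_4^{-1}]$, the map $\mu_R(X)$ becomes an isomorphism after inverting either $j-1728$ or~$p$. These two elements generate the unit ideal of $R_0=\Z_{(p)}[j^{\pm1}]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
By flatness, $\mu_R(X)=\mu_\TMF(X)\otimes_{\TMF_*}R_*$. Let $\mathfrak a\subset\TMF_*$ be the annihilator of~$\nu$. It contains $(24,c_4)$, so the only homogeneous primes that can contain it are $\m_2$ and~$\m_3$. Both do contain it, since the 2- and 3-primary parts of $\nu$ are nonzero. Flatness identifies $\nu R_*$ with a shift of $R_*/\mathfrak aR_*$. Hence $\nu=0$ in $R_*$ if and only if $(6,c_4)R_*=R_*$.

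Suppose that $(6,c_4)R_*=R_*$. By Theorem~\ref{thm2} and its proof, $\mu_R(X)$ becomes an isomorphism after inverting either $6$ or~$c_4$. So it is an isomorphism.

Otherwise $R_*/\m_pR_*\ne0$ for some $p\in\{2,3\}$. As in the proof of Theorem~\ref{thm1}, the source of $\mu_R(\HP^2)$ is then not finitely generated over $R_*$. Its target $\TMF_*(\HP^2)\otimes_{\TMF_*}R_*$ is finitely generated, so $\mu_R(\HP^2)$ is not an isomorphism.
\end{proof}

\appendix

\section{Homotopical background}\label{sec:background}

\subsection{The coefficients of $\TMF$}\label{A:TMF}
We use the following facts from~\cite{Hop,Bau,BR}. The ring $\TMF_*$ is Noetherian. The kernel of the edge homomorphism to $\MF_*^\Z$ consists of nilpotent elements, and its image contains $E_4$ and $\Delta^{\pm24}$. Its composite with $\sigma$ is the Witten genus~\cite{AHR}. The class $\nu$ has order~24, and $c_4\nu=0$. For $p=2,3$ and $R=\TMF_{(p)}[c_4^{-1}]$, we have $R_0=\Z_{(p)}[j^{\pm1}]$, and $R_*\simeq R_0\otimes\KO_*$ as $R_0[\eta]$-modules.

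In particular, $\MF^\Z_*$ is integral over the image of $\TMF_*$. For $p=2,3$, the only homogeneous prime of $\MF^\Z_*$ containing $(p,E_4)$ is $(p,E_4,E_6)$. By lying over, its preimage is the only homogeneous prime of $\TMF_*$ containing $(p,c_4)$. This preimage is therefore $\m_p$. It follows that $\TMF_*/\m_p$ is a graded field and that $\epsilon(\m_p)\subset(p)$.

\subsection{Large primes}\label{A:large}
For $p\ge5$, the spectrum $\MString_{(p)}$ is a wedge of even suspensions of ${\rm BP}$~\cite{HR,Hov08}. Hence it is complex orientable and Landweber exact. So are the $p$-localizations of $\TMF$, $\KO$ and $\KO\ls{q}$. A Landweber exact ring spectrum $E$ satisfies $E_*(X)=\MU_*(X)\otimes_{\MU_*}E_*$ for any choice of complex orientation~\cite{Lan}.

\subsection{Spin bordism}\label{A:spin}
The spectrum $\MSpin_{(2)}$ is a wedge of connective covers of $\KO_{(2)}$ and suspensions of $H\F_2$, and all torsion in $\MSpin_*$ is killed by~2~\cite{ABP}. The spectrum $\MSpin_{(3)}$ is a wedge of copies of $\Sigma^{4k}{\rm BP}$. At $p=3$, the spectrum $L_{K(1)}{\rm BP}$ is a completed wedge of copies of $E(1)=\KO_{(3)}$~\cite{HSa}. So for $p=2,3$, the spectrum $L_{K(1)}\MSpin$ is a completed wedge of copies of~$\KO$.

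By Stong's theorem~\cite{St}, all relations among the Pontryagin numbers of spin manifolds follow from the integrality of the $\KO$-characteristic numbers and their evenness in dimensions $8k+4$. In particular, a class $y\in\MSpin_n\otimes\Q$ with $\chi(y)\in2V$ comes from $\MSpin_n\otimes\Z_{(p)}$.

\subsection{Almost parallelizable manifolds}\label{A:MK}
There are almost parallelizable closed manifolds $B^8$ and $C^{12}$, which we take to be 3-connected, with $p_2[B]=-1440$ and $p_3[C]=-120960$~\cite{MK}. They are string, with $\hat A(B)=1$ and $\hat A(C)=2$. Hence $\Wit(B)=E_4$ and $\Wit(C)=2E_6$.

\subsection{Height one}\label{A:chromatic}
The comodule primitives of $\MU_*/p$ are $\F_p[v_1]$~\cite{Lan}. The spectrum $S/p$ has a self map $v$ inducing a power of $v_1$ on $K(1)$-homology and zero on all other Morava K-theories. An element of the homotopy of a $p$-local ring spectrum is nilpotent if its $K(n)$-Hurewicz images are nilpotent for $0\le n\le\infty$~\cite{HS}. By work of Mahowald and Miller, $E\wedge S/p[v^{-1}]\simeq L_{K(1)}(E\wedge S/p)$ for every~$E$; see~\cite{Bou}. The spectra $S/3$ and $S/2\wedge C\eta$ have self maps of degrees 4 and 2 that induce isomorphisms on $K(1)$-homology~\cite{Ad,DM}. The space $K(\Z,3)$ is $K(1)$-acyclic~\cite{AH}.

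\end{document}
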